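\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cz}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\OS}{\mathcal{O}_{\mathcal{S}}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the adiabatic approximation\\ for a two-level atom in a light beam}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:}
Aftalion and Nier proved that the ground states of a two-level condensate in a laser beam are described, in the adiabatic regime, by a scalar Gross-Pitaevskii energy with a constant magnetic field. Their proof uses a semiclassical normal form and a splitting of frequencies. We give a direct proof. In the pointwise eigenbasis of the coupling, a single energy inequality shows that the ground states are bounded in the Schwartz space, uniformly in the parameters. The upper component is then read off from its equation. The unitary transform is explicit. We recover all the estimates of the theorem and remove the condition linking the two small parameters. We also restore a factor $1/4$ which is missing from the printed external potential.

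\smallskip
\noindent\textbf{R\'esum\'e~:}
Nous donnons une preuve directe du th\'eor\`eme d'Aftalion et Nier sur la limite adiabatique d'un condensat \`a deux niveaux dans un faisceau laser. Dans la base propre du couplage, une seule in\'egalit\'e d'\'energie montre que les \'etats fondamentaux sont uniform\'ement born\'es dans l'espace de Schwartz. La composante sup\'erieure se lit alors sur son \'equation. La transformation unitaire est explicite, et la condition liant les deux petits param\`etres dispara\^it. Nous r\'etablissons aussi un facteur $1/4$ dans le potentiel ext\'erieur.

\section{Introduction}

A neutral atom which follows one eigenstate of its coupling to a laser moves like a charged particle in a magnetic field. This mechanism, reviewed in \cite{DGJO}, creates vortices in a Bose-Einstein condensate without rotating it. Aftalion and Nier \cite{AN} justified it for the ground states of a two-level model, by adapting the space-adiabatic theory of \cite{MaSo,PST}. We know of no other proof of their theorem. Bao and Cai \cite{BaCa} treat a related strong coupling limit, in which the coupling has constant coefficients. The aim of this article is to derive the theorem of \cite{AN} from elementary energy estimates. References to \cite{AN} follow the numbering of its arXiv version.

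We start from the rescaled model of \cite{AN}, in the regime $\tau_y=1$ of their main theorem. It has two small parameters,
$$
h=\varepsilon^{2+2\delta}=\frac{k^2}{\kappa}\,,\qquad \tau=\tau_x=\frac1{k\ell_\kappa}\,,
$$
where $k$ is the wave number of the laser, $\kappa$ is the strength of the coupling and $\ell_\kappa$ is the length over which the detuning varies. The auxiliary parameters $\varepsilon,\delta>0$ enter the model only through $h$. With $q=(x,y)\in\R^2$, the energy of $\psi\in H^1(\R^2;\cz^2)$ is
\begin{gather}
\cE_\varepsilon(\psi)=\langle\psi,H_{Lin}\psi\rangle+\frac{Gh\tau}{2}\int|\psi|^4\ \in(-\infty,+\infty]\,,\\
H_{Lin}=-h\tau\Delta+V+M\,,\qquad
M=\begin{pmatrix}\sqrt\tau\,x& e^{iy/\sqrt\tau}\\ e^{-iy/\sqrt\tau}&-\sqrt\tau\,x\end{pmatrix}.
\end{gather}
The scalar potential $V$ is specified below. Define $\Omega(x)$ and $\theta(x)\in(0,\pi)$ by
$$
\Omega=\sqrt{1+\tau x^2}\,,\qquad \cos\theta=\frac{\sqrt\tau\,x}{\Omega}\,,\qquad \sin\theta=\frac1\Omega\,,
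$$
and introduce the unitary matrices
$$
\Phi=\begin{pmatrix}e^{i\frac{y}{2\sqrt\tau}}&0\\0&e^{-i\frac{y}{2\sqrt\tau}}\end{pmatrix},\qquad
R=\begin{pmatrix}\cos\frac\theta2&\sin\frac\theta2\\ \sin\frac\theta2&-\cos\frac\theta2\end{pmatrix}.
$$
The columns of $\Phi R$ are eigenvectors of $M$ with eigenvalues $\Omega$ and $-\Omega$. They are called the dressed states.

\subsection{Main result}

The external potential is designed to cancel the lower eigenvalue $-\Omega$ and the Born-Huang potential, and to leave a truncated harmonic trap:
\begin{equation}\label{eq.V}
V=\frac{h}{\ell^2}\,v(\sqrt\tau\,q)+\Omega-\frac h4\Big[\frac{\tau^2}{\Omega^4}+\frac1{\Omega^2}\Big]\,.
\end{equation}
Here $\ell=\ell_V>0$ and $v(q)=|q|^2\chi_v(|q|^2)+1-\chi_v(|q|^2)$, where $\chi_v\in\mathcal C_0^\infty([0,2))$ takes its values in $[0,1]$ and equals $1$ on $[0,1]$.

The factor $\frac14$ in \eqref{eq.V} is absent from the formula printed in \cite{AN}. This is a slip. The factor appears in \cite{DGJO} and in the computation of the Born-Huang term in the proof of \cite[Proposition~3.1]{AN}, and the effective operator of \cite{AN} is obtained only when it is kept. Subsection~\ref{se.quarter} shows that the energy estimate is false without it, and proves the statement which holds for the printed potential.

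With $D=-i\partial$, the limiting energy is
$$
\cE_H(u)=\langle u,H_\ell u\rangle+\frac G2\int|u|^4\,,\qquad
H_\ell=D_x^2+\Big(D_y-\frac x2\Big)^2+\frac{|q|^2}{\ell^2}\,.
$$
All the minimizations are under the constraint that the $L^2$ norm, written $\|\cdot\|$, equals $1$. The infima are $\cE_{\varepsilon,min}$ and $\cE_{H,min}$, and $\cG=\mathrm{Argmin}\,\cE_H$. For $s\in\mathbb N$, the space $\cH_s$ is defined by the norm
$$
\|u\|_{\cH_s}^2=\sum_{|\alpha|+|\beta|\le s}\|q^\alpha D^\beta u\|^2\,.
$$
The data $\ell$, $G>0$ and $\chi_v$ are fixed, and every constant may depend on them. The following statement is \cite[Theorem~1.2]{AN}, with constants which are moreover independent of $\delta$.

\begin{theorem}\label{th.AN}
There are $\nu_0\in(0,\frac12]$, $\tau_0>0$, $C\ge1$ and a unitary operator $\hat U=\hat U(h,\tau)$ on $L^2(\R^2;\cz^2)$ such that the following holds when $\tau\le\tau_0$ and $\varepsilon^{2\delta}\le\tau^{5/3}/C$.
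\begin{itemize}
\item The energy $\cE_\varepsilon$ has ground states, and
$$
|\cE_{\varepsilon,min}-h\tau\,\cE_{H,min}|\le Ch\tau^{5/3}\,.
$$
\item Write a ground state as $\psi=\hat U\Phi a$, with $a=(a_+,a_-)$. Then
\begin{gather*}
\|a_+\|\le Ch\tau\,,\qquad \|a_+\|_{L^\infty}\le C\varepsilon^{1+\delta}\,,\\
\|a\|_{H^2}\le C/\tau\,,\qquad \|a\|_{L^4}+\|a\|_{L^6}\le C\,.
\end{gather*}
If $\chi_1,\chi_2$ are cut-off functions with $\chi_1^2+\chi_2^2=1$, $\chi_1\in\mathcal C_0^\infty(\R^2)$ and $\chi_1=1$ near $0$, then
\begin{align*}
\|\chi_2(\tau^{1/9}\cdot)a_-\|&\le C_\chi\tau^{1/3}\,,\\
d_{\cH_2}\big(\chi_1(\tau^{1/9}\cdot)a_-,\cG\big)&\le C_\chi(\tau^{2\nu_0/3}+\varepsilon)\,,\\
d_{L^\infty}\big(\chi_1(\tau^{1/9}\cdot)a_-,\cG\big)&\le C_\chi(\tau^{2\nu_0/3}+\varepsilon)^{1/2}\,.
\end{align*}
\end{itemize}
\end{theorem}

Our unitary operator is
\begin{equation}\label{eq.U}
\hat U=\Phi R\,T^*\Phi^*\,,\qquad
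T=\begin{pmatrix}\cos(\eta D_y)&\sin(\eta D_y)\\-\sin(\eta D_y)&\cos(\eta D_y)\end{pmatrix},\qquad
\eta=\frac{h\sqrt\tau}{2}\,.
\end{equation}
The entries of $T$ are linear combinations of the two translations $y\mapsto y\pm\eta$. We deduce Theorem~\ref{th.AN} from a stronger statement, which has no cut-off and no relation between $h$ and $\tau$.

\begin{theorem}\label{th.main}
There are $\nu_0\in(0,\frac12]$ and $h_0,\tau_0>0$ such that the following holds when $h\le h_0$ and $\tau\le\tau_0$.
\begin{itemize}
\item The energy $\cE_\varepsilon$ has ground states, and
$$
|\cE_{\varepsilon,min}-h\tau\,\cE_{H,min}|\le Ch\tau(h+\tau)\,.
$$
\item Write a ground state as $\psi=\Phi R\,b=\hat U\Phi a$, so that $a=Tb$. For every $s\ge1$,
\begin{gather*}
\|a\|_{\cH_s}+\|b\|_{\cH_s}\le C_s\,,\qquad
\|a_+\|_{\cH_s}\le C_sh\tau\,,\qquad \|b_+\|_{\cH_s}\le C_sh\sqrt\tau\,,\\
d_{\cH_s}(a_-,\cG)+d_{\cH_s}(b_-,\cG)\le C_s(h+\tau)^{2\nu_0/3}\,.
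\end{gather*}
\end{itemize}
\end{theorem}

\begin{remark}
As in \cite{AN}, $\nu_0$ is an exponent for which the \L ojasiewicz inequality \eqref{eq.loj} holds, and any such exponent can be used. The operator \eqref{eq.U} differs from the one constructed in \cite{AN}, whose main theorem asserts only that some $\hat U$ exists. The normal form \cite[Theorem~2.1]{AN} is neither used nor reproved here.
\end{remark}

\noindent\textbf{Consequences:}
The vector $b$ is obtained from $\psi$ by a pointwise change of basis. Since $\cH_2\subset L^\infty$, each ground state $\psi$ is therefore uniformly close on $\R^2$ to the lower dressed state multiplied by some $\phi\in\cG$. This is the information needed to compare the vortices of $\psi$ with those of $\phi$.

\subsection{Outline of the proof}

In the dressed basis and in the energy unit $h\tau$, the two levels are separated by a gap of at least $m=2/(h\tau)$. They are coupled by a first order operator of size $\tau^{-1/2}$. By the Cauchy-Schwarz inequality, the coupling costs a fraction $\mathcal O(\tau^{-1}/m)=\mathcal O(h)$ of the kinetic energy, at all frequencies. The Hamiltonian is thus uniformly coercive.

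The large coefficient of the coupling is $\tau^{-1/2}\Omega^{-1}$, and its derivatives are bounded. For this reason the coercivity inequality can be applied to all the derivatives of a ground state. With a weight, it also gives exponential decay. Ground states are then bounded in the Schwartz space, and the formal adiabatic elimination becomes a rigorous computation. This uniform bound replaces the symbolic calculus, the frequency truncation, the intermediate minimization problem and the comparison of Euler-Lagrange equations in \cite{AN}.

The individual tools are classical. The dressed basis is the starting point of \cite{DGJO}. The decay estimate is Agmon's \cite{Agm}; see \cite{Ray,KKR} for variational arguments in other Born-Oppenheimer problems. The operator $T$ is a transformation of Foldy-Wouthuysen type \cite{FW}, and it plays the role of the first order corrector of \cite{PST,AN}. The idea of obtaining a rate from a \L ojasiewicz inequality is that of \cite{AN}. We prove this inequality by Simon's reduction \cite{Sim}, in the form used for stability estimates in \cite{CES,ENS}.

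Section~\ref{se.lin} deals with the linear problem and Section~\ref{se.red} with the energy $\cE_H$. The theorems are proved in Section~\ref{se.full}, and Section~\ref{se.comments} contains some comments. Appendix~\ref{se.app} states the textbook results that we use.

\section{The linear problem in the dressed basis}\label{se.lin}

From now on $h,\tau\in(0,\frac12]$. Constants are independent of $h$, of $\tau$ and of the ground state under consideration. Brackets such as $\langle c,Lc\rangle$ are understood as quadratic forms.

\subsection{Exact form of the Hamiltonian}

Set
$$
A=\frac{x}{2\Omega}\,,\qquad W=\frac{v(\sqrt\tau\,q)}{\ell^2\tau}\,,\qquad m=\frac2{h\tau}\,,\qquad
H_\pm=D_x^2+(D_y\pm A)^2+W\,.
$$

\begin{proposition}\label{pr.frame}
The operator $L=(h\tau)^{-1}(\Phi R)^*H_{Lin}\,\Phi R$ equals
\begin{equation}\label{eq.L}
L=\begin{pmatrix}H_++m\Omega&B\\B^*&H_-\end{pmatrix},\qquad
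B=\frac1{\sqrt\tau\,\Omega}D_y-\theta'\partial_x-\frac{\theta''}2\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. We have $R=R^*=R^{-1}$ and
$$
R\sigma_3R=\cos\theta\,\sigma_3+\sin\theta\,\sigma_1\,,\qquad RR'=\frac{i\theta'}2\sigma_2\,,\qquad \theta'=-\frac{\sqrt\tau}{\Omega^2}\,.
$$
Conjugation by $\Phi R$ therefore transforms $M$ into $\Omega\sigma_3$, and $D_x$, $D_y$ into
\begin{equation}\label{eq.cov}
D_x+\frac{\theta'}2\sigma_2\,,\qquad D_y+A\sigma_3+\frac{\sigma_1}{2\sqrt\tau\,\Omega}\,.
\end{equation}
Since $\sigma_1\sigma_3+\sigma_3\sigma_1=0$, the sum of the squares of these two operators is
$$
D_x^2+(D_y+A\sigma_3)^2+\frac{\sigma_1}{\sqrt\tau\,\Omega}D_y+\frac{\sigma_2}2(\theta'D_x+D_x\theta')
+\frac14\Big[\frac{\tau}{\Omega^4}+\frac1{\tau\Omega^2}\Big]\,.
$$
The last term cancels with the last term of $V/(h\tau)$. The rest of the potential is $W+\Omega(1+\sigma_3)/(h\tau)$.
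\end{proof}

Since $|\Phi Rb|=|b|$ pointwise, we obtain
\begin{equation}\label{eq.F}
\cE_\varepsilon(\Phi Rb)=h\tau F(b)\,,\qquad F(b)=\langle b,Lb\rangle+\frac G2\int|b|^4\,.
\end{equation}
This energy is finite exactly on $\cQ=\{b\in H^1(\R^2;\cz^2),\ \sqrt\Omega\,b_+\in L^2\}$.

Let $\rho=\min(|q|,\tau^{-1/2})$. For $|\alpha|\ge1$, the coefficients of $L$ satisfy
\begin{gather}
|A|\le\rho/2\,,\qquad C^{-1}\rho^2\le W\le C\rho^2\,,\label{eq.c1}\\
|\partial^\alpha A|+|\partial^\alpha\Omega|+|\partial^\alpha\theta|+|\partial^\alpha(\tau^{-1/2}\Omega^{-1})|\le C_\alpha\,,\label{eq.c2}\\
|\partial^\alpha(A^2)|+|\partial^\alpha W|\le C_\alpha(1+\rho)\,,\label{eq.c3}\\
|A-x/2|+|A^2-x^2/4|+\big|W-|q|^2/\ell^2\big|\le C\tau\langle q\rangle^4\,.\label{eq.c4}
\end{gather}
Indeed, each function in \eqref{eq.c2} has the form $f(\sqrt\tau x)$ or $\tau^{-1/2}f(\sqrt\tau x)$, for a fixed $f$ whose derivatives of positive order are bounded. The bounds on $W$ follow from $\min(|z|^2,1)\le v(z)\le\min(|z|^2,2)$, from $|\nabla v(z)|\le C\min(|z|,1)$ and from the boundedness of the higher derivatives of $v$. For \eqref{eq.c4}, use also $0\le1-\Omega^{-1}\le1-\Omega^{-2}\le\tau x^2$. In particular, \eqref{eq.c4} gives
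\begin{equation}\label{eq.HH}
\|(H_--H_\ell)u\|\le C\tau\|u\|_{\cH_5}\,.
\end{equation}

\subsection{Coercivity}

For $c=(c_+,c_-)\in\cQ$, set
$$
N(c)^2=\|c\|_{H^1}^2+\|\rho c\|^2+m\|\sqrt\Omega\,c_+\|^2\,.
$$

\begin{proposition}\label{pr.coer}
There are $h_0,c_0>0$ such that, for $h\le h_0$ and $c\in\cQ$,
\begin{equation}\label{eq.coer}
c_0N(c)^2\le\langle c,Lc\rangle\le CN(c)^2\,.
\end{equation}
\end{proposition}

\begin{proof}
We have $\rho\ge1$ outside the unit disc, so Poincar\'e's inequality on $\{|q|<2\}$ gives $\|u\|\le C(\|\nabla u\|+\|\rho u\|)$. By \eqref{eq.c1}, the forms $\langle u,H_\pm u\rangle$ are then uniformly equivalent to $\|u\|_{H^1}^2+\|\rho u\|^2$. Moreover $\|Bu\|\le C\tau^{-1/2}\|u\|_{H^1}$, whence
$$
2|\langle c_+,Bc_-\rangle|\le\frac m2\|c_+\|^2+\frac2m\|Bc_-\|^2\le\frac m2\|\sqrt\Omega\,c_+\|^2+Ch\|c_-\|_{H^1}^2\,.
$$
For small $h$, both terms are absorbed by the diagonal part of \eqref{eq.L}.
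\end{proof}

\section{The reduced minimization problem}\label{se.red}

This section involves no small parameter.

\begin{proposition}\label{pr.red}
The set $\cG$ is not empty, and it is bounded in every $\cH_s$. There is $\nu_0\in(0,\frac12]$ such that
\begin{equation}\label{eq.loj}
d_{\cH_1}(u,\cG)\le C\big(\cE_H(u)-\cE_{H,min}\big)^{\nu_0}
\end{equation}
whenever $\|u\|=1$ and $\cE_H(u)\le\cE_{H,min}+1$.
\end{proposition}

\begin{proof}
View $\cH_1$ as a real Hilbert space with the norm $\|u\|_1^2=\langle u,H_\ell u\rangle$. It is compactly embedded in $L^2\cap L^4$. Every minimizing sequence thus has a subsequence which converges weakly to a minimizer. The norms $\|\cdot\|_1$ converge too, so the convergence is strong. In particular, $\cG$ is not empty and is compact in $\cH_1$.

An element $\phi\in\cG$ solves $H_\ell\phi=\mu\phi-G|\phi|^2\phi$ with $0\le\mu\le2\cE_{H,min}$. By Lemma~\ref{le.shubin} and \eqref{eq.cubic}, a bound on $\phi$ in $\cH_s$ gives a bound in $\cH_{s+1}$. Hence $\cG$ is bounded in every $\cH_s$.

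By the compactness of minimizing sequences, $\cE_H-\cE_{H,min}$ has a positive lower bound on the constraint set outside any neighborhood of $\cG$. The functions $u$ of the statement are bounded in $\cH_1$, and $\cG$ is compact. It is therefore enough to prove \eqref{eq.loj} near a given $\phi\in\cG$, with an exponent depending on $\phi$.

To remove the constraint, consider the continuous polynomial on $\cH_1$
$$
J(u)=\|u\|^2\|u\|_1^2+\frac G2\int|u|^4-\cE_{H,min}\|u\|^4+(\|u\|^2-1)^2\,.
$$
For $u\ne0$, its first three terms add up to $\|u\|^4\big(\cE_H(u/\|u\|)-\cE_{H,min}\big)$. Thus $J\ge0$ and $J^{-1}(0)=\cG$, while $J=\cE_H-\cE_{H,min}$ when $\|u\|=1$. Since $\phi\in L^\infty$ and $H_\ell\phi\in L^2$, there is $K$ such that
$$
J''(\phi)[w,w]\ge2\|w\|_1^2-K\|w\|^2\,.
$$
Let $Y$ be the finite dimensional space spanned by the eigenfunctions of $H_\ell$ with eigenvalue at most $K$, and let $Z$ be its orthogonal complement. Then $J''(u)[w,w]\ge\frac12\|w\|_1^2$ for all $w\in Z$ and all $u$ in a ball around $\phi=\phi_Y+\phi_Z$.

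As $J'(\phi)=0$, the analytic implicit function theorem gives an analytic map $\zeta$ from a neighborhood of $\phi_Y$ in $Y$ to $Z$, with $\zeta(\phi_Y)=\phi_Z$ and $J'(\xi+\zeta(\xi))|_Z=0$. Set $j(\xi)=J(\xi+\zeta(\xi))\ge0$. For $u=\xi+z\in Y\oplus Z$ near $\phi$, Taylor's formula in $z$ yields
$$
J(u)\ge j(\xi)+\tfrac14\|z-\zeta(\xi)\|_1^2\,.
$$
By Lemma~\ref{le.loj}, the function $j$ has a zero $\xi_0$ with $\|\xi-\xi_0\|_1\le Cj(\xi)^\nu$, and we may assume $\nu\le\frac12$. The point $\xi_0+\zeta(\xi_0)$ belongs to $\cG$, and $\zeta$ is Lipschitz near $\phi_Y$. Therefore
$$
d_{\cH_1}(u,\cG)\le C\big(\|z-\zeta(\xi)\|_1+\|\xi-\xi_0\|_1\big)\le CJ(u)^\nu\,.\qedhere
$$
\end{proof}

\section{The complete minimization problem}\label{se.full}

By \eqref{eq.F}, we have to minimize $F$ on $\{b\in\cQ,\ \|b\|=1\}$. Call $E$ the infimum, so that $\cE_{\varepsilon,min}=h\tau E$. We assume $h\le h_0$ and $\tau\le\tau_0$, and we decrease these thresholds finitely many times.

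\subsection{Upper bound and existence of a minimizer}

\begin{proposition}\label{pr.exist}
We have $0\le E\le\cE_{H,min}+C\tau$, and $E$ is achieved. Every minimizer solves
\begin{equation}\label{eq.EL}
Lb+G|b|^2b=\lambda b\,,\qquad 0\le\lambda\le2E\,.
\end{equation}
\end{proposition}

\begin{proof}
The lower bound comes from \eqref{eq.coer}. For the upper bound, take $b=(0,\phi)$ with $\phi\in\cG$ and use \eqref{eq.HH}.

We exclude a loss of mass at infinity as in \cite{Lio}. By \eqref{eq.coer}, the form of $L$ makes $\cQ$ a Hilbert space. After extraction, a minimizing sequence $b_n$ converges to some $b$ weakly in $\cQ$, strongly in $L^2_{loc}$ and almost everywhere. Set $t=\|b\|^2\le1$ and $r_n=b_n-b$. Then $\|r_n\|^2\to1-t$ and
$$
\langle b_n,Lb_n\rangle=\langle b,Lb\rangle+\langle r_n,Lr_n\rangle+o(1)\,.
$$
Since $\rho^2=1/\tau$ outside a disc, \eqref{eq.coer} gives $\liminf\langle r_n,Lr_n\rangle\ge c_0(1-t)/\tau$. Also $F(b)\ge t^2E$, because $L\ge0$ and $t\le1$. With Fatou's lemma for the quartic term, we get
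$$
E\ge F(b)+\frac{c_0}\tau(1-t)\ge t^2E+\frac{c_0}\tau(1-t)\,.
$$
Thus $c_0(1-t)/\tau\le2E(1-t)$. For small $\tau$ this forces $t=1$, and $b$ is a minimizer. The Lagrange multiplier is $\lambda=E+\frac G2\int|b|^4\le2E$.
\end{proof}

\subsection{Uniform bounds in the Schwartz space}

\begin{proposition}\label{pr.schwartz}
Every minimizer $b$ of $F$ satisfies $\|b\|_{\cH_s}\le C_s$ for all $s$.
\end{proposition}

\begin{proof}
By Lemma~\ref{le.shubin}, it suffices to bound $\|e^{|q|}b\|$ and the norms $\|b\|_{H^s}$.

\smallskip
\noindent\underline{First step, decay:}
Let $w=\exp(\min(|q|,n))$, so that $|\nabla w|\le w$. The operator $L$ is the sum of the squares of the operators \eqref{eq.cov} and of a Hermitian matrix potential. Hence
$$
\Real\langle w^2b,Lb\rangle=\langle wb,L(wb)\rangle-\big\||\nabla w|\,b\big\|^2\,.
$$
Test \eqref{eq.EL} against $w^2b$ and drop the nonnegative quartic term. By \eqref{eq.coer},
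$$
c_0\|\rho wb\|^2\le(\lambda+1)\|wb\|^2\,.
$$
Since $\lambda$ is bounded, we can fix $r$, independent of the parameters, such that $c_0r^2\ge2(\lambda+1)$. For $\tau\le r^{-2}$ we have $\rho\ge r$ on $\{|q|\ge r\}$, so this region carries at most half of $\|wb\|^2$. It follows that $\|wb\|^2\le2e^{2r}$. Letting $n\to\infty$ gives $\|e^{|q|}b\|\le C$.

\smallskip
\noindent\underline{Second step, smoothness for fixed $h$ and $\tau$:}
The function $\psi=\Phi Rb$ solves $-\Delta\psi=P\psi-G|\psi|^2\psi$, where the matrix $P$ and all its derivatives grow at most linearly. If $\psi\in H^s$ with $s\ge1$, then $\psi\in\cH_s$ by the first step. The equation and \eqref{eq.cubic} give $\Delta\psi\in H^{s-1}$, so that $\psi\in H^{s+1}$. Thus $\psi$ and $b$ are Schwartz functions, which justifies the next computations.

\smallskip
\noindent\underline{Third step, uniform Sobolev bounds:}
We prove that $N(\partial^\alpha b)\le C_\alpha$, by induction on $k=|\alpha|$. For $k=0$, this follows from \eqref{eq.coer} and $\langle b,Lb\rangle\le E$. Let $k\ge1$. The induction hypothesis implies
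\begin{equation}\label{eq.ind}
\|b\|_{H^k}+\sum_{|\beta|<k}\|\rho\,\partial^\beta b\|+\sqrt m\,\|b_+\|_{H^{k-1}}\le C\,.
\end{equation}
Set $c=\partial^\alpha b$, and let $L'$ be the operator \eqref{eq.L} without the term $m\Omega$. We differentiate \eqref{eq.EL} and take the scalar product with $c$:
$$
\langle c,Lc\rangle=\big\langle c,\lambda c+[L',\partial^\alpha]b\big\rangle
+m\big\langle c_+,[\Omega,\partial^\alpha]b_+\big\rangle-G\big\langle c,\partial^\alpha(|b|^2b)\big\rangle\,.
$$
Each of the three terms on the right is at most $CN(c)$ in modulus.
\begin{itemize}
\item The operator $L'+\Delta$ has order one, and its coefficients appear in the commutator only after being differentiated at least once. By \eqref{eq.c2} and \eqref{eq.c3}, these derivatives are bounded for the first order coefficients, and are $\mathcal O(1+\rho)$ for the zeroth order ones. Leibniz' formula and \eqref{eq.ind} give $\|\lambda c+[L',\partial^\alpha]b\|\le C$.
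\item By \eqref{eq.c2} and \eqref{eq.ind}, the second term is at most
$$
C\,\sqrt m\,\|c_+\|\cdot\sqrt m\,\|b_+\|_{H^{k-1}}\le CN(c)\,.
$$
\item After one integration by parts, \eqref{eq.cubic} bounds the third term by $C\|\nabla c\|\,\|b\|_{H^k}^3$.
\end{itemize}
Now \eqref{eq.coer} gives $c_0N(c)^2\le CN(c)$, which completes the induction.
\end{proof}

\subsection{Elimination of the upper component}

We write $f=\OS(t)$ when $\|f\|_{\cH_s}\le C_st$ for every $s$. This property is preserved by differentiation and by multiplication by an $\OS(1)$ function. It is also preserved by multiplication by a function whose derivatives of all orders have polynomial bounds uniform in $\tau$, such as $x$, $A$, $W$, $\theta'$ or $\Omega^{-1}$.

\begin{proposition}\label{pr.elim}
Every minimizer $b$ of $F$ satisfies
\begin{equation}\label{eq.b+}
b_+=-\eta D_yb_-+\OS(h\tau)=\OS(h\sqrt\tau)\,.
\end{equation}
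The normalized function $u=b_-/\|b_-\|$ satisfies
\begin{equation}\label{eq.u}
u=b_-+\OS(h^2\tau)\,,\qquad |E-\cE_H(u)|\le C(h+\tau)\,.
\end{equation}
\end{proposition}

\begin{proof}
We know that $b=\OS(1)$. The first line of \eqref{eq.EL} reads
$$
m\Omega b_+=-Bb_-+(\lambda-H_+-G|b|^2)b_+=-\frac1{\sqrt\tau\,\Omega}D_yb_-+\OS(1)\,.
$$
Divide by $m\Omega$. Since $1/(m\sqrt\tau)=\eta$ and $\Omega^{-2}=1-\tau x^2\Omega^{-2}$, we obtain \eqref{eq.b+}. In particular $\|b_-\|^2=1-\mathcal O(h^2\tau)$, which gives the first part of \eqref{eq.u}. Finally,
\begin{align*}
E-\cE_H(b_-)={}&\langle b_+,(H_++m\Omega)b_+\rangle+2\Real\langle b_+,Bb_-\rangle\\
&+\frac G2\int\big(|b|^4-|b_-|^4\big)+\langle b_-,(H_--H_\ell)b_-\rangle\,.
\end{align*}
The first three terms are $\mathcal O(h)$, because $b_+=\OS(h\sqrt\tau)$, $m=2/(h\tau)$ and $\|Bb_-\|\le C\tau^{-1/2}$. The last one is $\mathcal O(\tau)$ by \eqref{eq.HH}. Replacing $b_-$ by $u$ changes $\cE_H$ by $\mathcal O(h^2\tau)$.
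\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem~\ref{th.main}]
Ground states exist by Proposition~\ref{pr.exist}. That proposition and \eqref{eq.u} give
$$
\cE_{H,min}\le\cE_H(u)\le E+C(h+\tau)\le\cE_{H,min}+C'(h+\tau)\,.
$$
This contains the energy estimate. By \eqref{eq.loj}, it also provides $\phi\in\cG$ such that $\|u-\phi\|_{\cH_1}\le C(h+\tau)^{\nu_0}$. Both $u$ and $\phi$ are $\OS(1)$, so the interpolation inequality \eqref{eq.interp} yields
$$
u-\phi=\OS\big((h+\tau)^{2\nu_0/3}\big)\,.
$$
Together with Propositions~\ref{pr.schwartz} and~\ref{pr.elim}, this proves the assertions on $b$.

Translations by at most $1$ are uniformly bounded on each $\cH_s$. Taylor's formula for $b(x,y\pm\eta)$ therefore shows that $a=Tb$ satisfies
$$
a_+=b_++\eta D_yb_-+\OS(\eta^2)\,,\qquad a_-=b_--\eta D_yb_++\OS(\eta^2)\,.
$$
By \eqref{eq.b+}, we get $a_+=\OS(h\tau)$ and $a_-=b_-+\OS(h^2\tau)$. The assertions on $a$ follow.
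\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.AN}]
The hypothesis gives $\varepsilon\le1$ and $h\le\varepsilon^{2\delta}\le\tau$. Theorem~\ref{th.main} thus applies once $\tau_0\le h_0$, with $h+\tau\le2\tau$. The error on the energy is $\mathcal O(h\tau^2)$. The embeddings $\cH_2\subset H^2\subset L^4\cap L^6\cap L^\infty$ give the four bounds on $a$ and $a_+$, since $h\tau\le\sqrt h=\varepsilon^{1+\delta}$.

Let $g$ be $\chi_2$, $1-\chi_1$ or a derivative of $1-\chi_1$. It is bounded and vanishes near $0$, so $|g(\tau^{1/9}q)|\le C_\chi\tau^{1/3}|q|^3$. Hence
$$
\|\chi_2(\tau^{1/9}\cdot)a_-\|+\big\|\big(1-\chi_1(\tau^{1/9}\cdot)\big)a_-\big\|_{\cH_2}
\le C_\chi\tau^{1/3}\|a_-\|_{\cH_5}\le C'_\chi\tau^{1/3}\,.
$$
As $\nu_0\le\frac12$, we conclude that $d_{\cH_2}(\chi_1(\tau^{1/9}\cdot)a_-,\cG)\le C_\chi\tau^{2\nu_0/3}$. The same bound holds for $d_{L^\infty}$, and it implies the last estimate of the theorem because $\tau\le1$.
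\end{proof}

\section{Additional comments}\label{se.comments}

\subsection{The relation between the small parameters}

Section~6.1 of \cite{AN} asks whether $\varepsilon$ has to be small with respect to $\tau$. Theorem~\ref{th.main} shows that it does not. The conditions $\kappa\gg k^2$ and $k\ell_\kappa\gg1$ are sufficient, in agreement with the physical criterion of \cite{DGJO} that the coupling should dominate the recoil energy.

\subsection{The coefficient of the Born-Huang potential}\label{se.quarter}

The potential printed in \cite{AN} is $\tilde V=V-\frac34h\,[\tau^2\Omega^{-4}+\Omega^{-2}]$. Let $\tilde\cE_\varepsilon$ be the corresponding energy. Since $\Omega^{-2}=1-\tau x^2\Omega^{-2}$, the shifted energy $\tilde\cE_\varepsilon(\psi)+\frac34h(1+\tau^2)\|\psi\|^2$ has the form \eqref{eq.F}, with $W$ replaced by
$$
\tilde W=W+3A^2+\tfrac34\tau(1-\Omega^{-4})\,.
$$
We have $0\le\tau(1-\Omega^{-4})\le8\tau^2A^2$. Thus $\tilde W$ satisfies \eqref{eq.c1} and \eqref{eq.c3}, and it satisfies \eqref{eq.c4} with $|q|^2/\ell^2+\frac34x^2$ in place of $|q|^2/\ell^2$. No other property of $W$ was used, and Lemma~\ref{le.shubin} applies to $H_\ell+\frac34x^2$.

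Both theorems therefore hold for the printed potential, after two changes: the constant $\frac34h(1+\tau^2)$ is added to $\tilde\cE_{\varepsilon,min}$, and the term $\frac34\int x^2|u|^2$ is added to $\cE_H(u)$. In particular,
$$
\tilde\cE_{\varepsilon,min}=-\tfrac34h+\mathcal O(h\tau)\,.
$$
This is incompatible with $\tilde\cE_{\varepsilon,min}=h\tau\,\cE_{H,min}+\mathcal O(h\tau^{5/3})$, so the factor $\frac14$ in \eqref{eq.V} is necessary.

\subsection{The role of the translations}

The operator $T$ serves only to reach the bound $\|a_+\|\le Ch\tau$, and it cannot be omitted. Indeed, Heisenberg's inequality and Proposition~\ref{pr.schwartz} bound $\|D_yb_-\|$ from below. By \eqref{eq.b+}, the norm $\|b_+\|$ is then exactly of order $h\sqrt\tau$ when $\tau$ is small.

\appendix
\section{Classical tools}\label{se.app}

The first lemma collects standard properties of the harmonic oscillator Sobolev spaces; see \cite[Chapter~IV]{Shu} and \cite{Hel}. We apply it only to a fixed operator.

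\begin{lemma}\label{le.shubin}
Let $K$ be the Weyl quantization of a positive definite quadratic form on $\R^2_q\times\R^2_p$, for example $K=H_\ell$. Then $K$ is positive and self-adjoint, with compact resolvent. For $s\in\mathbb N$,
$$
\cH_s=D(K^{s/2})=\{u\in H^s,\ \langle q\rangle^su\in L^2\}\,,
$$
and the norms $\|u\|_{\cH_s}$, $\|K^{s/2}u\|$ and $\|u\|_{H^s}+\|\langle q\rangle^su\|$ are equivalent. The embedding $\cH_1\subset L^2\cap L^4$ is compact.
\end{lemma}

For $s\ge1$, the spectral theorem for $K$ and H\"older's inequality give
\begin{equation}\label{eq.interp}
\|u\|_{\cH_s}\le C_s\|u\|_{\cH_1}^{2/3}\|u\|_{\cH_{3s-2}}^{1/3}\,.
\end{equation}
In dimension two, $H^1\subset L^6$, and $H^s$ is an algebra embedded in $L^\infty$ when $s\ge2$. Hence, for $s\ge1$,
\begin{equation}\label{eq.cubic}
\big\||u|^2u\big\|_{H^{s-1}}\le C_s\|u\|_{H^s}^3\,,\qquad \big\||u|^2u\big\|_{\cH_{s-1}}\le C_s\|u\|_{\cH_s}^3\,.
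\end{equation}

The second lemma is the finite dimensional \L ojasiewicz inequality \cite{Loj}; see also \cite[Section~6]{BM}.

\begin{lemma}\label{le.loj}
Let $j$ be real analytic in a neighborhood of $\xi_*\in\R^n$, with $j(\xi_*)=0$. There are $C,\nu>0$ such that $\dist(\xi,j^{-1}(0))\le C|j(\xi)|^\nu$ for all $\xi$ close to $\xi_*$.
\end{lemma}

\end{document}
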